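\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\BB}{\overline{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Tug of war with noise:\\ pulling toward the highest point of a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^d$ be a bounded domain, let $F$ be continuous on
$\partial\Omega$, and let $1<p<\infty$. Peres and Sheffield proved that
if $\Omega$ is game-regular, then the values of tug of war with noise
converge uniformly to the $p$-harmonic extension of $F$ as the step size
tends to zero, and that on every other domain this fails for some $F$.

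We give a short proof by writing down a nearly optimal strategy. Take a
function $\phi$ whose $p$-Laplacian is a small positive constant, and
always tug toward the point where $\phi$ is largest in a ball of fixed
radius around the game position. The gradient of $\phi$ cannot vanish at
that point, so Taylor's formula shows that the largest value is a
submartingale. The proof uses no viscosity solutions, no dynamic
programming principle, and no equicontinuity estimate for the game
values.
\end{abstract}

\section{Introduction}

For $1<p<\infty$, a function is $p$-harmonic if it is continuous and
locally minimizes $\int|\nabla u|^p$. When $p=2$, a martingale argument
recovers such a function from its boundary values by means of Brownian
motion. Peres and Sheffield \cite{PS} found a two-player game that does
the same job for every $p$. The martingale argument carries over as long
as $u$ has no critical points, since a player who keeps tugging along
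$\nabla u$ makes $u$ almost a submartingale. At a critical point there
is no direction to tug in, and $u$ need not be twice differentiable. The
known convergence proofs get around this with the theory of viscosity
solutions.

We show here that the martingale argument works in general, provided
that the player looks a fixed distance ahead.

\subsection{Rules of the game}

The setting is that of \cite{PS}. Let $\Omega\subset\R^d$, $d\ge2$, be a
bounded domain and let $F:\partial\Omega\to\R$ be continuous. A
{\bf noise measure} is a Borel probability measure $\mu$ on $\R^d$ with
compact support and mean zero, invariant under the orthogonal maps that
fix $e_1$. For $v\in\R^d$, let $\mu_v$ be the image of $\mu$ under
$|v|\Psi$, where $\Psi$ is any orthogonal map with $|v|\Psi e_1=v$. By
symmetry, the covariance matrix $C$ of $\mu$ is diagonal and
$C_{2,2}=\dots=C_{d,d}$. We assume $C_{2,2}>0$ and put
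$$p=p(\mu)=\frac{C_{1,1}+C_{2,2}+1}{C_{2,2}}\in(1,\infty).$$
Let $\alpha-1$ be the radius of the smallest closed ball about the origin
that carries $\mu$, and write
$$N(\rho)=\{x\in\Omega:\dist(x,\partial\Omega)\le\rho\}.$$

{\bf Tug of war with noise} with step size $\epsilon>0$ starts at a point
$x_0\in\Omega$. At turn $k$ a fair coin decides which of players I and II
moves. If $x_{k-1}\notin N(\alpha\epsilon)$, that player picks
$v_k\in\BB(0,\epsilon)$, a noise vector $z_k$ is drawn from $\mu_{v_k}$,
and $x_k=x_{k-1}+v_k+z_k$. Note that $|v_k+z_k|\le\alpha|v_k|$, so
$x_k\in\Omega$. If $x_{k-1}\in N(\alpha\epsilon)$, the turn is
{\em terminal}: the mover picks $x_k\in\partial\Omega$ within distance
$\alpha\epsilon$ of $x_{k-1}$, and II pays $F(x_k)$ to I. We denote the
terminal turn by $\tau$. Nothing is paid if $\tau=\infty$.

\subsection{Main results}

The lower and upper values of the game started at $x$ are
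$$u_1^\epsilon(x)=\sup_{S_I}\inf_{S_{II}}
\E_x\bigl[F(x_\tau)1_{\tau<\infty}\bigr],\qquad
u_2^\epsilon(x)=\inf_{S_{II}}\sup_{S_I}
\E_x\bigl[F(x_\tau)1_{\tau<\infty}\bigr],$$
where $S_I$ and $S_{II}$ range over pure Borel strategies (see Section
\ref{strategies}). Always $u_1^\epsilon\le u_2^\epsilon$. We say that a
strategy {\bf guarantees} a statement if the statement holds against
every strategy of the opponent.

A point $y\in\partial\Omega$ is {\bf game-regular} if for all
$\delta,\eta>0$ there are $\delta_0,\epsilon_0>0$ with the following
property. For each $x_0\in\Omega\cap B(y,\delta_0)$ and each
$\epsilon<\epsilon_0$, some strategy of player I guarantees that the game
started at $x_0$ ends in $B(y,\delta)$ with probability at least
$1-\eta$. The domain is game-regular if all its boundary points are. Our
aim is to prove the following, which is Theorem 1.2 of \cite{PS}.

\begin{theorem}[Peres and Sheffield]\label{main}
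Let $\Omega\subset\R^d$ be a bounded domain and let $\mu$ be a noise
measure with $p=p(\mu)\in(1,\infty)$.
\begin{description}
\item[(i)] If $\Omega$ is game-regular and $F$ is continuous, then there
is a unique $u\in C(\overline\Omega)$ that is $p$-harmonic in $\Omega$
and equals $F$ on $\partial\Omega$. Both $u_1^\epsilon$ and
$u_2^\epsilon$ converge to $u$ uniformly on $\Omega$ as $\epsilon\to0$.
\item[(ii)] If $\Omega$ is not game-regular, then there is a continuous
$F$ for which $u_1^\epsilon$ has no uniform limit on $\Omega$, and in
particular none that extends continuously to $\partial\Omega$.
\end{description}
\end{theorem}

Here is the idea. Approximate a given $p$-harmonic function by a solution
of $\Div(|\nabla\phi|^{p-2}\nabla\phi)=t$ with $t>0$ small. Fix a small
$r>0$, independent of $\epsilon$, and put
$$w(x)=\max_{\BB(x,r)}\phi .$$
Comparison with a radial solution shows that $\nabla\phi\ne0$ at any
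point $y$ where this maximum is attained, so $\phi$ is smooth near $y$.
Player I tugs from $x$ in the direction that would be right at $y$. Since
$w(x)=\phi(y)$ and $w(x+\zeta)\ge\phi(y+\zeta)$, the function $w$ gains
at least what $\phi$ would gain at $y$, which is of order $\epsilon^2$ in
expectation. This one inequality forces the game toward the boundary and
bounds the payoff from below.

\subsection{Motivation and earlier work}

The proof in \cite{PS} first treats $p$-harmonic functions without
critical points. It then obtains asymptotic equicontinuity of the values
by coupling two games, and uses a second game, with running payoff, to
show that the limits are viscosity solutions. These are $p$-harmonic by a
theorem of Juutinen, Lindqvist and Manfredi \cite{JLM} (see \cite{JJ} for
a shorter proof). Convergence proofs for related games, such as
\cite{MPR,Lew}, follow a similar outline and rest on a dynamic
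programming principle. Del Teso, Manfredi and Parviainen \cite{dTMP}
dispense with interior equicontinuity, for solutions of such principles
on Lipschitz domains, by using the comparison theorem for viscosity
solutions. The measurability problems raised by dynamic programming are
addressed in \cite{dTRR} and, for a version of the present game in a
ball, in \cite{PW}.

The closest earlier attempt to handle critical points directly is that of
Luiro and Parviainen \cite{LP}. For $p\ge2$ they approximate any
$p$-harmonic function by a ``gradient walk'' that is modified where the
gradient is small. In that walk the moves of both players are prescribed,
so there is no opponent to guard against. Critical points are a real
obstacle: the usual asymptotic mean value formula can fail at them
\cite{ACP}.

Several of our ingredients are borrowed. Lemma \ref{onestep} is the
one-step estimate of \cite{PS}, with a shorter proof. Translating
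strategies, retrying an attempt that succeeds with fixed probability, and
the idea behind part (ii) also come from \cite{PS}. A small constant
right-hand side is used to gain strictness in \cite{JLM}. Maxima over
balls serve as subsolutions in the work of Caffarelli \cite{Caf} and of
Armstrong and Smart \cite{AS}, and Barles and Busca \cite{BB} combine
translations with the strong maximum principle to deal with vanishing
gradients. Lemma \ref{hopf} is a form of Hopf's boundary point lemma.
What we add is the observation that these devices together give an
explicit strategy (Theorem \ref{interior}), from which the convergence
follows with no analysis of the functions $u_i^\epsilon$.

\subsection{Background about $p$-harmonicity}

We write $(\cdot,\cdot)$ for the inner product, and $U\Subset V$ if
$\overline U$ is a compact subset of $V$. Let
$\Delta_p\phi=\Div(|\nabla\phi|^{p-2}\nabla\phi)$. Where $\phi$ is smooth
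and $\nu=\nabla\phi/|\nabla\phi|$ is defined,
\begin{equation}\label{expand}
\Delta_p\phi=|\nabla\phi|^{p-2}
\bigl(\Delta\phi+(p-2)(D^2\phi\,\nu,\nu)\bigr).
\end{equation}
The equation $\Delta_p\phi=t$, with $t$ a constant, is always meant in
the weak sense for $\phi\in W^{1,p}_{\rm loc}$. The $p$-harmonic
functions are the continuous solutions with $t=0$. For $t>0$ and
$q=p/(p-1)$, the function
$$R_t(x)=q^{-1}(t/d)^{1/(p-1)}|x|^q$$
satisfies $|\nabla R_t|^{p-2}\nabla R_t=tx/d$, and hence $\Delta_pR_t=t$.

We quote three standard results, none of which involves games or
viscosity solutions. The first is elementary. Part (a) is the direct
method for a strictly convex functional, and part (b) follows by testing
both equations with $(\phi-\psi)_+$.

\begin{prop}\label{weak}
Let $V$ be a bounded open set.
\begin{description}
\item[(a)] For $u\in W^{1,p}(V)$, the equation $\Delta_p\phi=t$ has
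exactly one solution in $u+W_0^{1,p}(V)$. It is the unique minimizer of
$\int_V(p^{-1}|\nabla\phi|^p+t\phi)$ in this class.
\item[(b)] Let $\phi,\psi\in W^{1,p}(V)$ solve $\Delta_p\phi=s$ and
$\Delta_p\psi=t$ with $s\ge t$. If $\phi\le\psi$ on $\partial V$, in the
sense that $(\phi-\psi)_+\in W_0^{1,p}(V)$, then $\phi\le\psi$ in $V$.
\end{description}
\end{prop}

The next facts are in Chapters 3, 6, 7 and 9 of \cite{HKM}. In part (a)
one can take $D$ to be a polyhedron.

\begin{prop}\label{dirichlet}
Let $\Omega$ be a bounded domain.
\begin{description}
\item[(a)] Every compact subset of $\Omega$ lies in an open set
$D\Subset\Omega$ such that each continuous function on $\partial D$ has a
continuous extension to $\overline D$ that is $p$-harmonic in $D$.
\item[(b)] Locally uniform limits of $p$-harmonic functions are
$p$-harmonic.
\item[(c)] A function in $C(\overline\Omega)$ that is $p$-harmonic in
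$\Omega$ is determined by its values on $\partial\Omega$.
\end{description}
\end{prop}

The last is the interior regularity theorem of DiBenedetto \cite{DiB} and
Tolksdorf \cite{Tol}, whose case $t=0$ is also quoted in \cite{PS}. Its
final assertion is Schauder theory \cite{GT}, which applies because the
equation is locally uniformly elliptic where $\nabla\phi\ne0$.

\begin{prop}\label{regularity}
Suppose that $\Delta_p\phi=t$ in an open set $V$, with $|t|\le1$ and
$|\phi|\le M$. Then $\phi$ has a locally H\"older continuous gradient,
which is bounded on each compact $K\subset V$ by a constant depending
only on $d,p,M,K,V$. Moreover, $\phi$ is $C^\infty$ on the open set
$\{\nabla\phi\neq0\}$.
\end{prop}

\section{Proofs}

\subsection{Strategies}\label{strategies}

A {\bf strategy} is a sequence of Borel maps assigning a legal move to
each history $h_k=(x_0,v_1,x_1,\dots,v_k,x_k)$. Two strategies and a
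starting point $x$ determine the law of the game, and $\E_x$ is the
corresponding expectation. A player may switch to a fixed strategy at a
stopping time, treating the current position as the starting point. Given
the history up to that time, the opponent's continuation is again a
strategy, so whatever the new strategy guarantees holds conditionally.

If $f$ is continuous on $X\times Y$, where $X\subset\R^d$ and $Y$ is a
compact subset of $\R^d$, then a maximizer of $f(x,\cdot)$ can be chosen
as a Borel function of $x$ \cite[Theorem 18.19]{AB}. We choose maximum
points in balls, and nearest boundary points, in this way.

\subsection{Smooth functions, non-vanishing gradient}

Let
$$T_v\phi(y)=\int\phi(y+v+z)\,d\mu_v(z)$$
be the expected value of $\phi$ after a tug $v$ from $y$.

\begin{lemma}\label{onestep}
Let $\phi$ be smooth near a compact set $K$, with $\nabla\phi\neq0$ and
$\Delta_p\phi>0$ on $K$. There is $\kappa>0$ such that for all small
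$\epsilon$, all $y\in K$ and all $v'\in\BB(0,\epsilon)$, the tug
$v=\epsilon\nabla\phi(y)/|\nabla\phi(y)|$ satisfies
$$\tfrac12T_v\phi(y)+\tfrac12T_{v'}\phi(y)\ge\phi(y)+\kappa\epsilon^2.$$
\end{lemma}

\begin{proof}
If $z$ has law $\mu_{v'}$, then $v'+z$ has mean $v'$, and by the
definition of $p$ its matrix of second moments is
$$(1+C_{1,1})v'v'^T+C_{2,2}\bigl(|v'|^2I-v'v'^T\bigr)
=C_{2,2}\bigl(|v'|^2I+(p-2)v'v'^T\bigr).$$
Put $\xi=\nabla\phi(y)$, $A=D^2\phi(y)$ and
$B=\frac12C_{2,2}\bigl((\Tr A)I+(p-2)A\bigr)$. Taylor's formula gives,
uniformly in $y\in K$ and $|v'|\le\epsilon$,
\begin{equation}\label{taylor}
T_{v'}\phi(y)=\phi(y)+(\xi,v')+(Bv',v')+O(\epsilon^3).
\end{equation}
Let $s=|v+v'|$. Since $|v'|\le|v|=\epsilon$, we have
$s^2\le2(v,v+v')$, so $(\xi,v+v')\ge|\xi|s^2/(2\epsilon)$. Also
$(Bv',v')-(Bv,v)=(B(v'+v),v'-v)\ge-2\epsilon\|B\|s$. Minimizing over $s$,
$$(\xi,v+v')+(Bv',v')-(Bv,v)
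\ge\frac{|\xi|s^2}{2\epsilon}-2\epsilon\|B\|s
\ge-\frac{2\|B\|^2}{|\xi|}\epsilon^3.$$
The average of (\ref{taylor}) for $v$ and $v'$ is therefore at least
$\phi(y)+(Bv,v)-O(\epsilon^3)$. By (\ref{expand}),
$(Bv,v)=\frac12C_{2,2}|\xi|^{2-p}\Delta_p\phi(y)\,\epsilon^2$, and the
coefficient of $\epsilon^2$ has a positive minimum on $K$.
\end{proof}

\subsection{$p$-harmonic functions, arbitrary gradient}

A positive right-hand side keeps the highest point of a ball away from
the critical set.

\begin{lemma}\label{hopf}
Let $\phi$ be a $C^1$ solution of $\Delta_p\phi=t>0$ near $\BB(x,r)$, and
let $y$ maximize $\phi$ over $\BB(x,r)$. Then $|y-x|=r$, and
$\nabla\phi(y)$ is a positive multiple of $y-x$ of length at least
$(tr/d)^{1/(p-1)}$.
\end{lemma}

\begin{proof}
The function $\psi=\phi(y)+R_t(\cdot-x)-R_t(re_1)$ solves the same
equation and equals $\phi(y)$ on $\partial B(x,r)$. By Proposition
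\ref{weak}(b), $\phi\le\psi<\phi(y)$ in $B(x,r)$. Thus $y$ is on the
sphere, and $\phi(y)=\psi(y)$. The outward derivative of $\phi$ at $y$ is
then at least that of $\psi$, which is $(tr/d)^{1/(p-1)}$. The tangential
derivatives vanish because $y$ is a maximum point on the sphere.
\end{proof}

Such a right-hand side can be introduced at little cost, as in
\cite{JLM}.

\begin{lemma}\label{approx}
Let $u$ be $p$-harmonic in $D$ and let $V\Subset D$ be open. For
$0<t\le1$, let $\phi_t\in u+W_0^{1,p}(V)$ solve $\Delta_p\phi_t=t$. Then
$\phi_t\to u$ locally uniformly in $V$ as $t\to0$.
\end{lemma}

\begin{proof}
Choose $M$ with $R_1-M\le u$ on $V$. Proposition \ref{weak}(b) gives
$R_1-M\le\phi_t\le u$. So the $\phi_t$ are uniformly bounded, and by
Proposition \ref{regularity} they are locally equicontinuous. By
minimality,
$$\int_V|\nabla\phi_t|^p\le\int_V|\nabla u|^p+pt\int_V(u-\phi_t)
=\int_V|\nabla u|^p+O(t).$$
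Hence every sequence $t\to0$ has a subsequence along which $\phi_t$
converges both locally uniformly and weakly in $W^{1,p}(V)$. The limit
lies in $u+W_0^{1,p}(V)$ and has no more $p$-energy than $u$, so it
equals $u$ by Proposition \ref{weak}(a).
\end{proof}

We now come to the main step. It assumes nothing about the critical
points of $u$ or about $\partial\Omega$.

\begin{theorem}\label{interior}
Let $u$ be $p$-harmonic in an open set $D\subset\Omega$, let $U\Subset D$
be open, and let $\gamma>0$. Put $\sigma=\inf\{k:x_k\notin U\}$. For all
small $\epsilon$, player I has a strategy that guarantees, for every
$x\in U$, that $\sigma$ is almost surely finite, that $x_\sigma\in D$,
and that
$$\E_xu(x_\sigma)\ge u(x)-\gamma.$$
\end{theorem}

\begin{proof}
Take an open set $V$ with $U\Subset V\Subset D$, and write
$U_r=\{x:\dist(x,U)\le r\}$. Fix $r>0$ so small that $U_{2r}\subset V$
and $|u(x)-u(y)|\le\gamma/3$ whenever $x,y\in V$ and $|x-y|\le r$. By
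Lemma \ref{approx}, there are $t\in(0,1]$ and a bounded solution of
$\Delta_p\phi=t$ in $V$ with $|\phi-u|\le\gamma/3$ on $U_{2r}$. For
$x\in U_r$, let $w(x)=\max_{\BB(x,r)}\phi$. Then
\begin{equation}\label{close}
u-\gamma/3\le w\le u+2\gamma/3\quad\text{on }U_r.
\end{equation}

At a position $x\in U$, player I finds a maximum point $y=y(x)$ of $\phi$
in $\BB(x,r)$ and tugs toward it, taking $v=\epsilon(y-x)/r$. By Lemma
\ref{hopf}, $v=\epsilon\nabla\phi(y)/|\nabla\phi(y)|$, and $y$ belongs to
the compact set
$$K=U_r\cap\{|\nabla\phi|\ge(tr/d)^{1/(p-1)}\}.$$
By Proposition \ref{regularity}, Lemma \ref{onestep} applies to $\phi$
and $K$.

Let $\alpha\epsilon<r$, so that a turn played from $U$ is not terminal
and ends in $U_r$. For $|\zeta|\le r$ we have
$y+\zeta\in\BB(x+\zeta,r)$, and so $w(x+\zeta)\ge\phi(y+\zeta)$. Thus,
for small $\epsilon$ and whatever tug $v'$ player II chooses,
\begin{equation}\label{key}
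\tfrac12T_vw(x)+\tfrac12T_{v'}w(x)
\ge\tfrac12T_v\phi(y)+\tfrac12T_{v'}\phi(y)
\ge\phi(y)+\kappa\epsilon^2=w(x)+\kappa\epsilon^2.
\end{equation}
Summing over the turns up to time $\sigma\wedge n$ gives
$$\E_xw(x_{\sigma\wedge n})\ge w(x)+\kappa\epsilon^2\,\E_x[\sigma\wedge n].$$
Since $w$ is bounded, letting $n\to\infty$ shows that $\E_x\sigma<\infty$
and $\E_xw(x_\sigma)\ge w(x)$. Now apply (\ref{close}).
\end{proof}

\subsection{Starting near a regular boundary}

Once the game is near $\partial\Omega$, player I will switch to a
strategy supplied by game-regularity. The definition supplies one
strategy for each starting point, with no measurable dependence on that
point, whereas the switch occurs at a random position. The next lemma
settles this point, which is left implicit in \cite{PS}. If the
definition is read as supplying a single strategy for all starting points
in $B(y,\delta_0)$, then only the first paragraph of the proof is needed.

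Let $m(x,y)=\min\{|x-y|,1\}$, which is a metric. Put $\ell=m(x_0,x_\tau)$
if $\tau<\infty$, and $\ell=1$ otherwise.

\begin{lemma}\label{boundary}
Let $\Omega$ be game-regular and let $\gamma>0$. There is $\rho>0$ such
that, for all small $\epsilon$, a single strategy of player I guarantees
$\E_x\ell\le\gamma$ for every $x\in N(\rho)$.
\end{lemma}

\begin{proof}
Let $\theta=\frac12\mu\{z:(z,e_1)\ge0\}$, which is positive because $\mu$
has mean zero, and let $\eta=\gamma\theta^2/4$. Apply the definition of
game-regularity at each $y\in\partial\Omega$ with $\delta=\eta$, taking
$\delta_0\le\eta$. Finitely many of the balls $B(y,\delta_0)$ cover
$\partial\Omega$, and hence cover $N(\rho)$ for some $\rho>0$. So for all
small $\epsilon$, each $x\in N(\rho)$ has a strategy $S_x$ that
guarantees $\E_x\ell\le3\eta$.

We will use translates of finitely many of the $S_x$, together with the
following move. Define $a>0$ by $(\alpha+2a)^2=\alpha^2+1$. From any
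position in $N((\alpha+2a)\epsilon)$, either player can make an
{\em attempt}, which lasts at most two turns and ends the game with
probability at least $\theta$. In $N(\alpha\epsilon)$ the attempt is just
the terminal turn. Otherwise, let the nearest boundary point be at
distance $s>\alpha\epsilon$ in the direction of the unit vector $e$. The
player chooses $v=\epsilon e/\alpha$, and if the following turn is
terminal we count it as part of the attempt. With probability at least
$\theta$, the player wins the toss and the noise satisfies $(z,e)\ge0$.
Since $|v+z|\le\epsilon$, the squared distance to the boundary is then at
most
$$s^2-2s\epsilon/\alpha+\epsilon^2\le s^2-\epsilon^2\le\alpha^2\epsilon^2,$$
so the following turn is indeed terminal.

Fix a finite set $X\subset N(\rho)$ that comes within $a\epsilon$ of
every point of $N(\rho)$. Player I proceeds in rounds. In a round
starting at $x\in N(\rho)$, she takes the first $x'\in X$ (in a fixed
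order) with $|x'-x|\le a\epsilon$. She follows $S_{x'}$ as though the
position were $x_k'=x_k+x'-x$, until the first time $\sigma$ that
$x'_k\in N((\alpha+a)\epsilon)$. Before time $\sigma$ neither $x_k$ nor
$x_k'$ is in $N(\alpha\epsilon)$, so $(x'_k)_{k\le\sigma}$ is a legal
play from $x'$. At time $\sigma$ both lie in $N((\alpha+2a)\epsilon)$.
She then makes an attempt. If it fails, the position is still in
$N(\rho)$ for small $\epsilon$, and a new round begins. This strategy is
Borel because $X$ is finite.

Let $\ell'=m(x,x_\sigma)=m(x',x'_\sigma)$, with $\ell'=1$ if
$\sigma=\infty$. In the game started at $x'$, player II could play as in
this round until time $\sigma$ and then make an attempt of his own. An
attempt moves the position by at most $2\alpha\epsilon$, so against
$S_{x'}$ this yields
$$3\eta\ge\E_{x'}\ell\ge\theta\,\E\ell'-2\alpha\epsilon.$$
Thus, given the past, the expected $m$-displacement in a round is at most
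$3\eta/\theta+O(\epsilon)$, where an endless round counts as $1$. Each
round is the last with conditional probability at least $\theta$, so the
expected number of rounds is at most $1/\theta$. By the triangle
inequality, $\E_x\ell\le3\eta/\theta^2+O(\epsilon)$, which is at most
$\gamma$ for small $\epsilon$.
\end{proof}

\subsection{Continuous boundary conditions}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Extend $F$ to a continuous function on $\overline\Omega$, and fix
$\gamma>0$. By uniform continuity, there is $L>0$ such that $|F|\le L$
and $|F(x)-F(y)|\le\gamma/2+L\,m(x,y)$ on $\overline\Omega$. The payoff
therefore differs from $F(x_0)$ by at most $\gamma/2+L\ell$, whether or
not the game ends. By Lemma \ref{boundary}, there is $\rho\in(0,\gamma]$
such that, for small $\epsilon$, player I has a strategy $S$ that
guarantees an expected payoff of at least $F(x)-\gamma$ from every
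$x\in N(\rho)$.

By Proposition \ref{dirichlet}(a), there are an open set $D\Subset\Omega$
containing $\{x\in\Omega:\dist(x,\partial\Omega)\ge\rho\}$ and a function
$g\in C(\overline\Omega)$ that is $p$-harmonic in $D$ and equals $F$
outside $D$. The open set
$$U=\{x\in\Omega:\ \dist(x,\partial\Omega)>\rho
\ \text{ or }\ |g(x)-F(x)|>\gamma\}$$
satisfies $U\Subset D$. Let player I use the strategy of Theorem
\ref{interior} for $g$ until the exit time $\sigma$ of $U$ (which is $0$
if the game starts outside $U$), and then switch to $S$. Since
$x_\sigma\in\Omega\setminus U$, her expected payoff is at least
$$\E_xF(x_\sigma)-\gamma\ge\E_xg(x_\sigma)-2\gamma\ge g(x)-3\gamma.$$
The rules treat the players alike, so player II can do the same with
$-F$ and $-g$. Hence, for all small $\epsilon$,
\begin{equation}\label{sandwich}
g-3\gamma\le u_1^\epsilon\le u_2^\epsilon\le g+3\gamma
\quad\text{on }\Omega.
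\end{equation}

Let $g_n$ be the function obtained for $\gamma=1/n$. Taking $\epsilon$
small enough for two indices at once, we see from (\ref{sandwich}) that
$|g_n-g_j|\le3/n+3/j$. So $g_n$ converges uniformly on $\overline\Omega$
to a continuous function $u$, and $u=F$ on $\partial\Omega$. Since $g_n$
is $p$-harmonic in $\Omega\setminus N(1/n)$, Proposition \ref{dirichlet}
shows that $u$ is the unique $p$-harmonic extension of the boundary
values. Finally, (\ref{sandwich}) gives $|u_i^\epsilon-u|\le6/n$ on
$\Omega$ for $i=1,2$ and all small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $y\in\partial\Omega$ is not game-regular. Then there are
$\delta,\eta>0$, points $y_n\to y$ in $\Omega$ and step sizes
$\epsilon_n\to0$ such that player I cannot guarantee that the
$\epsilon_n$-game from $y_n$ ends in $B(y,\delta)$ with probability at
least $1-\eta$. Let $F(x)=\max\{1-|x-y|/\delta,0\}$. The payoff is at
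most the indicator of ending in $B(y,\delta)$, so
$u_1^{\epsilon_n}(y_n)\le1-\eta$. With step size
$\epsilon_n'=|y_n-y|/\alpha$, however, the game from $y_n$ ends on the
first turn, within distance $2|y_n-y|$ of $y$. Hence
$u_1^{\epsilon_n'}(y_n)\to1$. Thus $u_1^\epsilon$ is not uniformly Cauchy
as $\epsilon\to0$.
\end{proof}

\section{Open questions}

We end with two questions that the proof suggests. The parameters $r$ and
$t$ in Theorem \ref{interior} were fixed before $\epsilon$, and we made
no attempt to balance the three.

\begin{question}
For smooth $\Omega$ and $F$, what is the best rate of convergence that
can be obtained by letting $r$ and $t$ depend on $\epsilon$?
\end{question}

Peres and Sheffield ask whether every domain that is regular for the
$p$-Dirichlet problem is game-regular. Our explicit strategy stops at a
fixed distance from the boundary, so it does not decide this.

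\begin{question}
Can one end the game in every such domain by letting $r$ shrink as the
position approaches $\partial\Omega$?
\end{question}

\end{document}
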